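\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4,parskip}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ib}{\mathfrak{b}}
\newcommand{\id}{\mathfrak{d}}
\newcommand{\cf}{\mathfrak{f}}
\newcommand{\ip}{\mathfrak{p}}
\newcommand{\iq}{\mathfrak{q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
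\newtheorem{Question}[Theorem]{Question}

\begin{document}

\title{Geometric realisation of CM newforms\\ with rational coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every CM newform of weight $k\geq 3$ with rational coefficients makes up the whole transcendental part of $H^{k-1}$ of a smooth projective variety over $\Q$. This answers a question of Sch\"utt in all weights. The proof combines theta series on Hermitian modular varieties with automorphisms coming from the class group.
\end{abstract}

\section{Introduction}

The transcendental lattice of a singular K3 surface over $\Q$ gives the Galois representation of a newform of weight 3 with complex multiplication \cite{Livne}. In his study of the fields of definition of these surfaces \cite{S-fields}, Sch\"utt records the question of Mazur and van Straten whether all newforms of weight 3 with rational coefficients arise in this way. In \cite[Question 9.1]{S-CM} he poses the problem for every weight $k$: which CM newforms with rational coefficients can be realised in a smooth projective variety over $\Q$ with $h^{k-1,0}=1$?

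The difficulty lies in the class group. Such a newform exists as soon as the \emph{exponent} of the class group divides $k-1$, whereas the Weil restriction of an elliptic curve only helps if the \emph{class number} does. For class number one, Cynk and Hulek found Calabi--Yau models \cite{CH}. Cynk and Sch\"utt treated the known forms of weight 4, but had to leave out $\Q(\sqrt{-4027})$ \cite{CS}. Elkies and Sch\"utt settled the 65 known fields in weight 3 by an explicit search for K3 surfaces \cite{ES}. Beyond weight 3, these varieties usually carry further transcendental cohomology (cf.~also \cite{FL}).

We prove that all CM newforms with rational coefficients can be realised, with no further transcendental cohomology in degree $k-1$. More precisely, Thm.~\ref{Thm:main} provides a smooth projective variety of dimension $k$ over $\Q$ whose $H^{k-1}$ consists of the given form and algebraic classes. In odd weight this covers every newform with rational coefficients. The result is unconditional.

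Our starting point is the isomorphism of products of CM elliptic curves \cite{SM} on which \cite{S-fields} rests. Put $n=k-1$. If the $n$-th power of an ideal $\ib$ is principal, then some matrix carries $\OO^n$ onto $\ib\OO^n$. We let these matrices act on a modular variety for $U(n,n)$ (Sect.~\ref{s:Herm}). A Hecke character gives a holomorphic $n$-form on this variety (Sect.~\ref{s:theta}), and the main point is that the form is determined by its own symmetries (Sect.~\ref{s:unique}). The use of theta series to produce holomorphic forms of low degree is classical, see Freitag \cite{Freitag}, Shimura \cite{Sh-periods} and Anderson \cite{Anderson}.

The varieties so obtained are not Calabi--Yau varieties of dimension $k-1$, and that stronger form of the problem remains open. In Sect.~\ref{s:Rem} we solve it in infinitely many weights for each field of class number greater than one. We also discuss intermediate Jacobians and the field $\Q(\sqrt{-4027})$.

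\section{CM newforms}
\label{s:CM}

We first review CM newforms and give a criterion for recognising them in cohomology. Throughout, $K\subset\C$ is an imaginary quadratic field of discriminant $-D$, with ring of integers $\OO$, unit group $\mu$, class number $h$ and norm $\NN$. We regard $\mu$ as a finite group scheme over $\Q$. We fix $n=k-1\geq 2$ and write $e(z)=\exp(2\pi iz)$.

A Hecke character $\psi$ of $\infty$-type $n$ and conductor $\cf$ satisfies
\[
\psi(\alpha\OO)=\eta(\alpha)\,\alpha^n \qquad (\alpha \text{ prime to } \cf)
\]
for a primitive character $\eta$ of $(\OO/\cf)^*$. It defines the newform $f_\psi=\sum\psi(\ia)q^{\NN\ia}$ of weight $k$. We call $\psi$ \emph{rational} if it takes values in $K$ and $\psi(\bar\ia)=\overline{\psi(\ia)}$. Then $\eta$ takes values in $\mu$, and $\psi(\ia)$ generates the ideal $\ia^n$.

\begin{Theorem}[Ribet \cite{Ribet}, Sch\"utt {\cite[Sect.~1, 2 and Lem.~4.1]{S-CM}}]\label{Thm:class}
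The newforms of weight $k$ with rational coefficients and CM by $K$ are the $f_\psi$ with $\psi$ rational. They exist if and only if the class group of $K$ is killed by $n$. If in addition $n$ is even, then there is a rational $\psi$ of conductor $\OO$. A newform of odd weight with rational coefficients always has CM.
\end{Theorem}

For a newform $f=\sum a_mq^m$ with rational coefficients, let $V_\ell(f)$ be the two-dimensional $\Q_\ell$-representation of $\Gal(\bar\Q/\Q)$ on which the geometric Frobenius at $p$ has trace $a_p$ for almost all $p$. We identify singular cohomology with $\Q_\ell$-coefficients and \'etale cohomology.

\begin{Definition}
A holomorphic $n$-form $\omega$ on a smooth complex variety $Y$ is a \emph{$K$-form} if there are smooth affine curves $C_i$ and a morphism $j:C_1\times\dots\times C_n\to Y$ such that $j^*\omega$ is a non-zero linear combination of products $\omega_1\wedge\dots\wedge\omega_n$, where $\omega_i$ is the pull-back to $C_i$ of a regular differential on an elliptic curve with CM by $K$.
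\end{Definition}

\begin{Lemma}\label{Lem:recog}
Let a finite group scheme $G$ act on a smooth quasi-projective variety $Y$, all over $\Q$. Assume that $H=H^n(Y,\Q)^G$ is pure of weight $n$, and that $H^{n,0}$ is spanned by the class of a closed $K$-form $\omega$. Let $H_0\subset H$ be the largest Hodge substructure without $(n,0)$-part.
\begin{enumerate}
\item[(i)] The space $H_0\otimes\Q_\ell$ is Galois stable. There is a rational Hecke character $\psi'$ with $(H/H_0)\otimes\Q_\ell\cong V_\ell(f_{\psi'})$ for all $\ell$.
\item[(ii)] Assume that $\mu$ acts on $Y/G$ over $\Q$ with $\zeta^*\omega=\zeta\omega$. After twisting by a cocycle in $\mu$, the character $\psi'$ can be made equal to any given rational $\psi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $E$ be an elliptic curve with CM by $\OO$, and let $U_E$ be the $n$-th tensor power of $H^1(E,\Q)$ over $K$. This is a line over $K$ and an irreducible Hodge structure of type $(n,0),(0,n)$. We always let $K$ act on the $(n,0)$-part through $K\subset\C$. By purity, $j^*H$ lies in $\bigotimes H^1(\bar C_i)$. Suitable homomorphisms $E\to\mathrm{Jac}(\bar C_i)$ therefore give a morphism of Hodge structures
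\[
c:\; H\longrightarrow \textstyle\bigotimes_i H^1(\bar C_i)\longrightarrow H^1(E)^{\otimes n}\longrightarrow U_E
\]
with $c(\omega)\neq 0$. It is surjective with kernel $H_0$. For $\sigma\in\Aut(\C)$, the conjugate morphisms give a non-zero map $c^\sigma:H\to U_{E^\sigma}$, whose kernel is again $H_0$. On \'etale cohomology we have $c^\sigma\circ\sigma=\sigma\circ c$. Hence $H_0\otimes\Q_\ell$ is Galois stable. Moreover $H/H_0$ is a line over $K$, and the Galois action on it is semilinear.

Let $\sigma$ act on $K^{\mathrm{ab}}$ as the Artin symbol $[s,K]$ of an id\`ele $s$ with finite part $s_f$. By the main theorem of complex multiplication \cite[Thm.~5.4]{Sh-book}, the map $\sigma:H^1(E,\A_f)\to H^1(E^\sigma,\A_f)$ is $s_f$ times an isomorphism of rational Hodge structures. So $\sigma$ acts on $(H/H_0)\otimes\A_f$ as
\[
s_f^n\,\psi'(s)^{-1}\qquad\text{with }\psi'(s)\in K^*.
\]
The homomorphism $\psi'$ sends a principal id\`ele $\alpha$ to $\alpha^n$. Its kernel is open, since $K^*$ is discrete in the finite id\`eles. Thus $\psi'$ is a Hecke character of $\infty$-type $n$, and the geometric Frobenius at almost every $\ip$ acts as $\psi'(\ip)$. Semilinearity shows that $\psi'$ is rational and that the traces at inert primes vanish. This proves (i).

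The quotient $\psi/\psi'$ is a character $\Gal(\bar\Q/K)\to\mu$ which is equivariant for complex conjugation. Sending complex conjugation to $1$ extends it to a cocycle on $\Gal(\bar\Q/\Q)$. As $\zeta\in\mu$ acts on $H/H_0$ by the scalar $\zeta$, the twist by this cocycle or its inverse proves (ii).
\end{proof}

\section{Hermitian modular varieties}
\label{s:Herm}

This section collects what we need about the Hermitian upper half space
\[
\HH=\{Z\in M_n(\C);\ (Z-Z^*)/2i>0\},\qquad Z^*=\bar Z^t.
\]
Its automorphism group is generated by the maps $Z\mapsto(aZ+b)(cZ+d)^{-1}$ from $U(n,n)$ and the transposition $\tau(Z)=Z^t$. Here $U(n,n)$ is the unitary group of the form $x^*y'-y^*x'$ on $K^n\oplus K^n$, and $\tau\gamma\tau=\bar\gamma$. Let $\id=\sqrt{-D}\,\OO$. For an integer $N>D$ we put
\[
\Lambda=\id^{-1}\OO^n\oplus\OO^n,\qquad \Gamma(N)=\{\gamma\in U(n,n);\ (\gamma-1)\Lambda\subset N\Lambda\},\qquad Y_N=\Gamma(N)\backslash\HH.
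\]
The group $\Gamma(N)$ is torsion-free and lies in $SU(n,n)$. So $Y_N$ is a smooth quasi-projective variety of dimension $n^2$, and its automorphism group is finite. The boundary of the Baily--Borel compactification $Y_N^*$ has codimension $2n-1$ \cite{BB}.

We shall use the following transformations, besides $\tau$.
\begin{itemize}
\item Let $\mathcal B$ be the lattice of Hermitian matrices with entries in $\id^{-1}$ and diagonal entries in $\Z$. It is dual to $\Her_n(\OO)$ under the trace. For $B\in\mathcal B$ we put $t_B(Z)=Z+B$.
\item If $g\in GL_n(K)$ satisfies $g\OO^n=\ib\OO^n$ for a fractional ideal $\ib$, we put $m_g(Z)=g^*Zg/\NN\ib$. This is the action of the similitude $\diag(g^*,\NN\ib\cdot g^{-1})$, which carries $\Lambda$ to $\bar\ib\Lambda$.
\item Embed $SL_2$ into $U(n,n)$ by the coordinates $x_n,y_n$, and put
\[
\iota=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad t=\begin{pmatrix}1&D\\0&1\end{pmatrix},\qquad u=\iota^{-1}t\,\iota=\begin{pmatrix}1&0\\-D&1\end{pmatrix}.
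\]
\end{itemize}
The elements $t_B$ and $u$ preserve $\Lambda$, and $\bar\Lambda=\Lambda$. Hence $t_B,m_g,u$ and $\tau$ normalise $\Gamma(N)$ and define automorphisms of $Y_N$.

For $v\in\C^n$ consider the $n$-form
\[
\xi(v)=(dZ\,v)_1\wedge\dots\wedge(dZ\,v)_n.
\]
These forms span a copy of $\mathrm{Sym}^n\otimes\det$ in $\bigwedge^nM_n(\C)^\vee$. An $n$-form on $\HH$ is of \emph{type I} if it takes values in this span, and of \emph{type II} if its pull-back by $\tau$ is of type I. Both types are preserved by $U(n,n)$, and only $0$ has both types. Let $\Omega$ be the space spanned by the closed holomorphic forms of type I or II on $Y_N$. It is stable under $\Aut(Y_N)$.

\begin{Proposition}\label{Prop:coh}
For $j<n$, the space $H^j(Y_N,\C)$ is spanned by algebraic classes. If $n\geq 3$, then $H^n(Y_N,\C)$ is spanned by algebraic classes and the classes of forms in $\Omega$ and $\bar\Omega$.
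\end{Proposition}

\begin{proof}
In degrees below $2n-1$, the cohomology of $Y_N$ equals the intersection cohomology of $Y_N^*$, hence the $L^2$-cohomology \cite{Looijenga}, \cite{SS}. The latter is the $(\mathfrak g,K_\infty)$-cohomology of the discrete spectrum \cite{BC}. The trivial representation contributes polynomials in the Chern classes of the two Hodge bundles, and these are algebraic.

By Vogan--Zuckerman \cite{VZ}, every other contribution comes from a module $A_{\mathfrak q}$ with Levi subgroup $S(\prod U(a_i,b_i))$, where $\sum a_i=\sum b_i=n$ and there are at least two blocks. Its cohomology begins in degree
\[
R=\dim(\mathfrak u\cap\mathfrak p)=\sum_{i\neq j}a_ib_j,
\]
and in this degree it is carried by the $K_\infty$-type generated by $\bigwedge^R(\mathfrak u\cap\mathfrak p)$. Each block $(a,b)$ gives the bound $R\geq a(n-b)+b(n-a)$. If $0<a,b<n$, the bound is at least $2n-2$. Otherwise it is a positive multiple of $n$. Thus $R\geq n$.

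Let $R=n\geq 3$. Then all blocks are among $(1,0)$, $(0,1)$, $(n-1,n)$, $(n,n-1)$. They are not all compact, as this would give $R=n^2$. So the blocks are $(n,n-1),(0,1)$ or $(n-1,n),(1,0)$, and $\mathfrak u\cap\mathfrak p$ is a single row or column of $\mathfrak p^+$ or of $\mathfrak p^-$. The corresponding harmonic forms are closed $(n,0)$-forms of type I or II, or their conjugates.
\end{proof}

For $n=2$ the boundary is too large for our purposes, and we use the following theorem instead.

\begin{Theorem}[Pommerening \cite{Pomm}]\label{Thm:Pomm}
A holomorphic form of degree less than $n^2$ on $Y_N$ extends holomorphically to every smooth compactification.
\end{Theorem}

Finally we need a model over $\Q$. We expand functions in the $q^T=e(\tr TZ)$, and forms in the $q^T$ and $dq^T/q^T$, with $T\in\Her_n(K)$.

\begin{Lemma}\label{Lem:Q}
The varieties $Y_N\subset Y_N^*$ have a model over $\Q$ for which every holomorphic form with rational Fourier expansion is defined over $\Q$.
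\end{Lemma}

\begin{proof}
The form $\mathrm{Tr}_{K/\Q}(x^*y'-y^*x')$ is alternating and unimodular on $\Lambda$. It gives the usual embedding of $\HH$ into the Siegel space of degree $2n$, sending $Z$ to the Gram matrix of $y^*Zy'+y'^*Zy$ in a $\Z$-basis of $\OO^n$. We obtain a finite map from $Y_N$ to the Siegel modular variety of principal level $N$.

This map is birational onto its image. Indeed, an element of $Sp(\Lambda)$ which takes a very general point of $\HH$ into $\HH$ stabilises $\HH$. It therefore normalises $SU(n,n)$ and the commutant $K$ of this group. If it is congruent to $1$ modulo $N>D$, it cannot be antilinear, so it lies in $\Gamma(N)$.

The spaces of Siegel modular forms of level $N$ have bases with rational Fourier coefficients \cite{Sh-Fourier}. The coefficients of a restriction to $\HH$ are finite sums of the original ones. Hence the image and its normalisation $Y_N$ are defined over $\Q$, and $\Aut(\C)$ acts on the function field through Fourier coefficients. By the Koecher principle, holomorphic forms on $Y_N$ are algebraic. Writing them in the differentials of a transcendence basis of $\Q(Y_N)$, we see that $\Aut(\C)$ acts on them through Fourier coefficients as well. The compactification descends because $Y_N^*=\mathrm{Proj}\bigoplus_m H^0(Y_N,K_{Y_N}^m)$.
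\end{proof}

\section{Realisation over $\Q$}
\label{s:main}

We can now state the main result and reduce it to a statement about a single differential form.

\begin{Theorem}\label{Thm:main}
Let $f$ be a CM newform of weight $k=n+1\geq 3$ with rational coefficients. There is a smooth projective geometrically connected variety $X$ of dimension $k$ over $\Q$ with the following properties.
\begin{enumerate}
\item[(i)] For $j<n$, the space $H^j(X,\Q)$ is spanned by algebraic classes.
\item[(ii)] $H^n(X,\Q)=A_X\oplus T_X$, where $A_X$ is spanned by algebraic classes and $T_X$ is a two-dimensional Hodge structure of type $(n,0),(0,n)$. In particular, $h^{k-1,0}(X)=1$.
\item[(iii)] For every $\ell$, the space $T_X\otimes\Q_\ell$ is Galois stable and isomorphic to $V_\ell(f)$.
\end{enumerate}
\end{Theorem}

There are no algebraic classes in odd degree. Together with Thm.~\ref{Thm:class}, this gives:

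\begin{Corollary}\label{Cor:main}
Thm.~\ref{Thm:main} applies to every newform of odd weight $k\geq 3$ with rational coefficients. For a CM form of even weight, it yields $b_{k-1}(X)=2$ and $L(H^{k-1}(X),s)=L(f,s)$.
\end{Corollary}

The following proposition disposes of quotient singularities and boundary. It is a version of the Godeaux--Serre construction \cite{Serre}.

\begin{Proposition}\label{Prop:reduce}
Let $Y$ be a smooth geometrically connected variety over $\Q$, open in a projective variety $Y^*$ with complement of codimension at least $n+2$. Let $\omega$ be a closed $K$-form on $Y_\C$. Let a finite group scheme $G^+$ act on $Y^*$, preserving $Y$ and acting on $\omega$ through a surjection $G^+\to\mu$ over $\Q$ with kernel $G$. Assume that for $j\leq n$ the space $H^j(Y,\C)^G$ is spanned by algebraic classes and, if $j=n$, by $\omega$ and $\bar\omega$. Then Thm.~\ref{Thm:main} holds for all $f$ of weight $n+1$ with CM by $K$.
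\end{Proposition}

\begin{proof}
Let $\PP$ be the projective space of $n+2$ copies of the regular representation of $G^+$. The action is free on an open set $\PP^\circ$ whose complement has codimension at least $n+2$. Hence
\[
W=(Y\times\PP^\circ)/G\ \subset\ W^*=(Y^*\times\PP)/G
\]
is smooth, with complement of codimension at least $n+2$. A general linear section $X$ of $W^*$ of dimension $n+1$ therefore lies in $W$ and is smooth. Generality is a Zariski open condition, so we can choose $X$ over $\Q$. The Lefschetz theorem for smooth quasi-projective varieties \cite[II.1.2]{GM} gives, for $j\leq n$,
\[
H^j(X,\Q)=H^j(W,\Q)=\bigoplus_{i\geq 0}H^{j-2i}(Y,\Q)^G\otimes H^{2i}(\PP,\Q).
\]
This respects Hodge structures and Galois actions. In particular $X$ is geometrically connected, (i) holds, and $H^n(Y,\Q)^G$ is pure with $(n,0)$-part $\C\omega$.

By Lem.~\ref{Lem:recog}, the algebraic part $A_X$ of $H^n(X,\Q)$ has codimension two, and the quotient gives some $V_\ell(f_{\psi'})$. Let $T_X$ be the orthogonal complement of $A_X$ for the polarisation defined by the hyperplane class. It is Galois stable.

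The group $\mu=G^+/G$ acts on $W^*$ and preserves $W$. So we may twist $W^*$ by the cocycle of Lem.~\ref{Lem:recog} (ii) before taking the linear section. Then $f_{\psi'}=f$.
\end{proof}

This already settles the two fields with extra units.

\begin{Corollary}\label{Cor:units}
Thm.~\ref{Thm:main} holds for $D=3$ and $D=4$.
\end{Corollary}

\begin{proof}
Let $E/\Q$ have CM by $\OO$. Take $Y=Y^*=E^n$, $G^+=\mu^n$ and $\omega=dz_1\wedge\dots\wedge dz_n$. The group $G^+$ acts on a monomial in the $dz_i,d\bar z_i$ through $\prod\zeta_i^{a_i}$ with $a_i\in\{0,\pm1\}$. As $|\mu|\geq 4$, the monomial is $G$-invariant only if all $a_i$ are equal. This leaves $\omega$, $\bar\omega$ and products of the algebraic classes $dz_i\wedge d\bar z_i$.
\end{proof}

For all other fields we shall prove the following.

\begin{Theorem}\label{Thm:form}
Let $D>4$, and let the class group of $K$ be killed by $n$. For a suitable $N$ there is a $K$-form $\omega\in\Omega$ on $Y_N$ such that
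\begin{enumerate}
\item[(i)] $(2\pi i)^n\omega$ is defined over $\Q$;
\item[(ii)] some automorphism of $Y_N$ sends $\omega$ to $-\omega$;
\item[(iii)] $\Omega^G=\C\omega$, where $G$ is the stabiliser of $\omega$ in $\Aut(Y_N)$.
\end{enumerate}
\end{Theorem}

\begin{proof}[Proof of Thm.~\ref{Thm:main}, assuming Thm.~\ref{Thm:form}]
By Cor.~\ref{Cor:units} we may assume $D>4$, so $\mu=\{\pm1\}$. Let $G^+$ be the group of complex automorphisms of $Y_N$ sending $\omega$ to $\pm\omega$. By (i), both $G^+$ and $G$ are Galois stable, so they define finite group schemes over $\Q$. By (ii), $G^+/G=\mu$.

If $n\geq 3$, then $2n-1\geq n+2$. Averaging Prop.~\ref{Prop:coh} over $G$ and using (iii), we find that $Y_N\subset Y_N^*$ satisfies the hypotheses of Prop.~\ref{Prop:reduce}.

If $n=2$, let $Y=Y^*$ be a $G^+$-equivariant projective resolution of $Y_N^*$ over $\Q$ which is an isomorphism over $Y_N$. Then $H^1(Y)\subset H^1(Y_N)=0$. Every holomorphic $2$-form on $Y_N$ is a sum of forms of types I and II. By Thm.~\ref{Thm:Pomm} these extend to $Y$ and hence are closed. Thus $H^{2,0}(Y)=\Omega$, and its $G$-invariant part is $\C\omega$. In Lem.~\ref{Lem:recog}, the subspace $H_0$ has codimension two and type $(1,1)$. It is algebraic by the Lefschetz $(1,1)$-theorem, and Prop.~\ref{Prop:reduce} applies again.
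\end{proof}

\section{Theta forms}
\label{s:theta}

Here we construct $\omega$ and prove all of Thm.~\ref{Thm:form} except (iii). In this section and the next, $D>4$ and we use the following notation:

\begin{center}
\begin{tabular}{ll}
$\psi$ & a rational Hecke character of $\infty$-type $n$\\
$\cf=\bar\cf$ & its conductor, chosen to be $\OO$ if $n$ is even (Thm.~\ref{Thm:class})\\
$\eta$ & its character modulo $\cf$, with values $\pm1$, extended by $0$\\
& (identically $1$ if $\cf=\OO$)\\
$e_1,\dots,e_n$ & the standard basis of $K^n$\\
$F(v)$ & the $n$-form $\xi(v)\,e(v^*Zv)$ on $\HH$, for $v\in\C^n$.
\end{tabular}
\end{center}

The form $F(v)$ is closed, because $d(v^*Zv)=\sum\bar v_j(dZ\,v)_j$. We write $v=(v',w)$ with $v'\in\C^{n-1}$, $w\in\C$.

\begin{Lemma}\label{Lem:Fourier}
With respect to Lebesgue measure on $\C$,
\[
\int_\C F(v',w)\,e(-w\bar r-\bar wr)\,dw=\frac i2\,\iota^*F(v',r).
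\]
\end{Lemma}

\begin{proof}
In block form we have
\[
Z=\begin{pmatrix}Z'&x\\y^t&z\end{pmatrix},\qquad \iota(Z)=\begin{pmatrix}Z'-xy^t/z&x/z\\y^t/z&-1/z\end{pmatrix}.
\]
Put $a=v'^*x-\bar r$ and $b=y^tv'-r$. The exponent in the integral is $v'^*Z'v'+z|w|^2+aw+b\bar w$, and $\xi(v',w)$ is a holomorphic polynomial in $w$. So the Gaussian integral equals
\[
\frac{i}{2z}\,\xi(v_0)\,e(v'^*Z'v'-ab/z),\qquad v_0=(v',w_0),\quad w_0=-b/z.
\]
The exponent here is $(v',r)^*\iota(Z)(v',r)$. Furthermore $\iota(Z)(v',r)=(Z'v'+xw_0,\,-w_0)$. Differentiating $y^tv'+zw_0=r$ gives $-dw_0=(dZ\,v_0)_n/z$. Hence $\iota^*\xi(v',r)=\xi(v_0)/z$, as required.
\end{proof}

\begin{Corollary}\label{Cor:u}
Let $\ia$ be a fractional ideal, $c$ a positive integer and $L=\sqrt{c/\NN\ia}\;\ia\subset\C$. The form $\sum_{w\in L}F(v',w)$ is invariant under $u$ if $c=1$. If $c>1$ and $v'\neq 0$, it is not.
\end{Corollary}

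\begin{proof}
Let $L^\sharp$ be the dual of $L$ for the pairing $w\bar r+\bar wr$. By Poisson summation, our form is a non-zero multiple of $\iota^*\sum_{r\in L^\sharp}F(v',r)$. So it is invariant under $u$ exactly if the last sum is invariant under $t$. Now $t$ multiplies $F(v',r)$ by $e(D|r|^2)$, and the numbers $D|r|^2$ generate $\frac1c\Z$. For $v'\neq0$, different $r$ give different exponentials, so there is no cancellation.
\end{proof}

Let $\varphi$ be a Schwartz function on $K^n\otimes\A_f$ and $c\in\Q_{>0}$. Then
\[
\Theta_c(\varphi)=\sum_{v\in K^n}\varphi(v)\,\xi(v)\,e(c\,v^*Zv)
\]
is invariant under some $\Gamma(N)$. This is the standard argument with the Weil representation \cite{Weil} (cf.~\cite{Anderson}), which we recall. A real translation by $B$ multiplies $F(v)$ by $e(v^*Bv)$. By Lem.~\ref{Lem:Fourier}, the inversion in each coordinate acts as a partial Fourier transform. These elements generate $SU(n,n)(\R)$. So pull-back acts on $F(\sqrt c\,v)$ as the Weil representation for the Hermitian form $c|x|^2$, up to a character, which is trivial as the group is perfect. Summation over $K^n$ is invariant under rational elements. Hence $\gamma^*\Theta_c(\varphi)=\Theta_c(\gamma^{-1}\varphi)$ for $\gamma\in SU(n,n)(\Q)$, and $\varphi$ has an open stabiliser in $SU(n,n)(\A_f)$.

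Consider pairs $(\ia,v)$, where $\ia$ is a fractional ideal prime to $\cf$ and $0\neq v\in\ia\OO^n$. Identify $(\ia,v)$ with $(\alpha\ia,\alpha v)$ for $\alpha\in K^*$ prime to $\cf$. We define
\begin{equation}\label{eq:theta}
\theta=\sum_{[\ia,v]}\frac{\eta(v_1)}{\psi(\ia)}\;\xi(v)\;e\!\left(\frac{v^*Zv}{\NN\ia}\right),\qquad\qquad \omega=\theta+\tau^*\theta.
\end{equation}
The summands are well-defined because $\xi$ is homogeneous of degree $n$. The form $\theta$ is a finite combination of series $\Theta_c(\varphi)$, one for each ideal class. So we can fix $N>D$ with $\theta,\omega\in\Omega$. Only the class of $(\OO,e_1)$ contributes to the exponent $e_1e_1^*$, so the coefficient of $\theta$ there is $\xi(e_1)$.

Let $g\OO^n=\ib\OO^n$ with $\ib$ prime to $\cf$. Since $|\det g|^2=\NN\ib^n$, we have
\begin{equation}\label{eq:mg}
m_g^*\left(\xi(v)\,e\!\left(\frac{c\,v^*Zv}{\NN\ia}\right)\right)=\frac{1}{\det g}\;\xi(gv)\,e\!\left(\frac{c\,(gv)^*Z(gv)}{\NN(\ia\ib)}\right).
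\end{equation}
If the first row of $g$ is congruent to $(a,0,\dots,0)$ modulo $\cf$, it follows that
\begin{equation}\label{eq:mult}
m_g^*\theta=\frac{\eta(a)\,\psi(\ib)}{\det g}\;\theta.
\end{equation}
We call such a matrix \emph{admissible} if $\det g=\eta(a)\psi(\ib)$. Since $\psi$ is rational, $\bar g$ is admissible whenever $g$ is.

\begin{Lemma}\label{Lem:inv}
The forms $\theta$ and $\omega$ are invariant under $u$, under all $t_B$ with $B\in\mathcal B$, and under all $m_g$ with $g$ admissible. Moreover $\omega$ is invariant under $\tau$ and satisfies (i) and (ii) of Thm.~\ref{Thm:form}.
\end{Lemma}

\begin{proof}
The invariance of $\theta$ under $t_B$ holds because $vv^*/\NN\ia\in\Her_n(\OO)$. For $m_g$ it is (\ref{eq:mult}). For $u$ we fix $\ia$ and $v'$ and sum over $w\in\ia$. As $\eta(v_1)$ does not involve $w$, Cor.~\ref{Cor:u} applies with $c=1$. The same invariances hold for $\tau^*\theta$, since
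\[
\tau t_B\tau=t_{\bar B},\qquad \tau m_g\tau=m_{\bar g},\qquad \tau u\tau=u.
\]
For $g=\diag(1,\dots,1,-1)$, formula (\ref{eq:mult}) gives $m_g^*\omega=-\omega$. This is (ii).

For (i), identify $\tr(M\,dZ)$ with the matrix $M$. The coefficients of $\theta$ lie in $\bigwedge^n_KM_n(K)$, and the rational structure is the one fixed by $M\mapsto M^*$. This involution sends $(dZ\,v)_j$ to $(v^*dZ)_j$. Applying $\tau^*$ to the summand of $(\bar\ia,\bar v)$ gives
\[
\frac{\eta(v_1)}{\overline{\psi(\ia)}}\;(v^*dZ)_1\wedge\dots\wedge(v^*dZ)_n\;e\!\left(\frac{v^*Zv}{\NN\ia}\right),
\]
whose coefficient is conjugate to that of the summand of $(\ia,v)$. Hence $(2\pi i)^n\omega$ has rational Fourier expansion, and Lem.~\ref{Lem:Q} applies.
\end{proof}

\begin{Lemma}\label{Lem:Kform}
The form $\omega$ is a $K$-form.
\end{Lemma}

\begin{proof}
Choose $g\in SL_n(\Z)$ with $ge_1=(1,\dots,1)^t$. For a Hermitian matrix $B$, map the product of $n$ upper half planes to $\HH$ by
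\[
j_B(z_1,\dots,z_n)=g^t\diag(z_1,\dots,z_n)\,g+B.
\]
Then $j_B^*\xi(v)=\prod_i(gv)_i\;dz_1\wedge\dots\wedge dz_n$. As a periodic function of $B$, the form $j_B^*\omega$ has the Fourier coefficient $2\,e(z_1+\dots+z_n)\,dz_1\wedge\dots\wedge dz_n$ at $e_1e_1^*$. By continuity, $j_B^*\omega\neq0$ for some $B\in\Her_n(K)$. For this $B$, the map $j_B$ descends to a morphism from a product of modular curves of sufficiently divisible level to $Y_N$.

A Schwartz function on $K^n\otimes\A_f$ is a finite sum of products of functions of one variable. Hence $j_B^*\omega$ is a linear combination of products of Hecke's differentials
\[
\sum_{x\in K}\varphi(x)\,x\,e(c|x|^2z_i)\,dz_i.
\]
Decomposing $\varphi$ under $\hat\OO^*$ expresses each of these through forms $f_\lambda(rz_i)\,dz_i$, with $r\in\Q_{>0}$ and $\lambda$ a Hecke character of $K$ of $\infty$-type $1$. By Shimura \cite[Thm.~1]{Sh-CM}, the abelian variety attached to $f_\lambda$ is isogenous over $\C$ to a power of an elliptic curve with CM by $K$.
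\end{proof}

\section{Uniqueness of the invariant form}
\label{s:unique}

It remains to prove Thm.~\ref{Thm:form} (iii). The admissible matrices will reduce the Fourier coefficients of an invariant form to one number for each positive integer $c$. The element $u$ will then reduce these to a single number.

For $0\neq v\in K^n$, let $\ia_v$ be the fractional ideal generated by the entries of $v$. We only consider vectors with $\ia_v$ prime to $\cf$. Every line in $K^n$ contains such a vector. The class group enters through the following lemma.

\begin{Lemma}\label{Lem:orbits}
If $v_1$ is a unit modulo $\cf$, then there is an admissible $g$ with $ge_1=v$. Otherwise there is an admissible $g\in GL_n(\OO)$ with $gv=v$ and $\eta(a)=-1$.
\end{Lemma}

\begin{proof}
The module $\OO v$ is a direct summand of $\ia_v\OO^n$. A complement has Steinitz class $\ia_v^n$, which is principal, so it is free. Hence there is a matrix $g$ with $g\OO^n=\ia_v\OO^n$ and $ge_1=v$. Let $v_1$ be a unit modulo $\cf$. By adding multiples of the first column to the others, we make the first row congruent to $(v_1,0,\dots,0)$. Both $\det g$ and $\psi(\ia_v)$ generate $\ia_v^n$, so they agree up to sign. After changing the sign of the last column if necessary, $g$ is admissible.

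Now let $v_1\equiv0$ modulo a prime $\ip\mid\cf$. Then $\cf\neq\OO$, so $n\geq 3$ by our choice of $\psi$. As $\eta$ is primitive, there is an $a\in\OO$ with $a\equiv1\bmod\cf\ip^{-1}$ and $\eta(a)=-1$. Note that $av_1\equiv v_1\bmod\cf$. We need an integral matrix of determinant $-1$ which fixes $v$ and has first row $(a,0,\dots,0)$ modulo $\cf$.

The matrices of determinant $-1$ fixing $v$ form a coset of $SL_{n-1}\ltimes\mathbb G_a^{n-1}$ with a $K$-rational point. By strong approximation, it suffices to find a solution over each completion $\OO_\iq$. If $\iq\nmid\cf$, any integral reflection fixing $v$ will do. If $\iq\mid\cf$ and $v_1$ is a unit at $\iq$, then $a\equiv 1\bmod\cf\OO_\iq$, and we change the sign of the last vector in the basis $v,e_2,\dots,e_n$. In the remaining case another entry of $v$ is a unit, say $v_2$. Then we take $\diag(a,1,-a^{-1},1,\dots,1)$ in the basis $e_1,v,e_3,\dots,e_n$.
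\end{proof}

\begin{Proposition}\label{Prop:unique}
Let $\beta\in\Omega$ be of type I. If $\beta$ is invariant under $u$, all $t_B$ and all admissible $m_g$, then $\beta$ is a multiple of $\theta$.
\end{Proposition}

\begin{proof}
By the invariance under translations and the Koecher principle,
\[
\beta=\sum_{T\in\Her_n(\OO),\ T\geq0}\beta_T\;e(\tr TZ).
\]
The constant term $\beta_0\in\mathrm{Sym}^n\C^n$ is fixed by a congruence subgroup of $SL_n(\OO)$. This is Zariski dense in $SL_n(\C)$, so $\beta_0=0$.

\emph{Step 1: only matrices of rank one occur.} Let $\beta_T\neq 0$. As $\beta$ is of type I, there is a non-zero symmetric multilinear form $P$ with
\[
\beta_T(y_1x_1^t,\dots,y_nx_n^t)=P(x_1,\dots,x_n)\det(y_1,\dots,y_n).
\]
For $\xi(v)$ this form is $\prod_ix_i^tv$. Since $\beta$ is closed, $\tr(T\,dZ)\wedge\beta_T=0$. Evaluating on the tangent vectors $yx'^t,e_1x^t,\dots,e_nx^t$ and writing $v=Ty$, we get
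\[
(x'^tv)\,P(x,\dots,x)=(x^tv)\,P(x',x,\dots,x).
\]
For $v\neq0$, this says that $P(x,\dots,x)/(x^tv)^n$ has zero derivative. So $\beta_T$ is a multiple of $\xi(v)$ for every non-zero $v$ in the image of $T$. In particular, that image is a line.

\emph{Step 2: the admissible matrices.} A semipositive $T\in\Her_n(\OO)$ of rank one equals $c\,vv^*/\NN\ia_v$, where the positive integer $c$ generates the same ideal as the entries of $T$. Choosing one vector $v$ on each line, we can write
\[
\beta=\sum_{c\geq1}\ \sum_{v}\frac{b(c,v)}{\psi(\ia_v)}\;\xi(v)\;e\!\left(\frac{c\,v^*Zv}{\NN\ia_v}\right).
\]
A change of representative is governed by $b(c,\alpha v)=\eta(\alpha)\,b(c,v)$. For admissible $g$ we have $\ia_{gv}=\ib\ia_v$, and (\ref{eq:mg}) gives $b(c,gv)=\eta(a)\,b(c,v)$. In both cases of Lem.~\ref{Lem:orbits}, we conclude that
\begin{equation}\label{eq:b}
b(c,v)=\eta(v_1)\,b(c,e_1).
\end{equation}

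\emph{Step 3: the element $u$.} After subtracting a multiple of $\theta$, we may assume $b(1,e_1)=0$. Suppose that $\beta\neq0$. By (\ref{eq:b}) there is a least $c$ with $b(c,e_1)\neq0$, and $c>1$. Let $\beta'$ be the sum of those terms of $\beta$ for which the upper left block of $T$, of size $n-1$, equals $\diag(c,0,\dots,0)$. Real translations in this block commute with $u$, so $\beta'$ is invariant under $u$.

A non-zero term $(c',v)$ of $\beta'$ satisfies $c'\,\NN(v_1)/\NN\ia_v=c$, so $c'$ divides $c$. Minimality forces $c'=c$ and $\ia_v=v_1\OO$. After scaling, $v=(1,0,\dots,0,w)^t$ with $w\in\OO$. Therefore
\[
\beta'=b(c,e_1)\,c^{-n/2}\sum_{w\in\sqrt c\,\OO}F(v',w),\qquad v'=(\sqrt c,0,\dots,0)^t.
\]
This contradicts Cor.~\ref{Cor:u}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{Thm:form}]
By Lem.~\ref{Lem:inv} and \ref{Lem:Kform}, only (iii) is left. The group $G$ contains $\tau$, $u$, the $t_B$ and the admissible $m_g$. Write an element of $\Omega^G$ as $\beta_{\mathrm I}+\beta_{\mathrm{II}}$ according to type. Prop.~\ref{Prop:unique} gives $\beta_{\mathrm I}\in\C\theta$, and invariance under $\tau$ gives $\beta_{\mathrm{II}}=\tau^*\beta_{\mathrm I}$.
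\end{proof}

This completes the proof of Thm.~\ref{Thm:main}.

\section{Applications and Remarks}
\label{s:Rem}

\subsection{Calabi--Yau manifolds}

In dimension greater than three, the Kummer quotients of Weil restrictions in \cite{CS} need not have a crepant resolution over $\Q$. Enriques involutions avoid the resolution altogether. By a Calabi--Yau manifold we mean a smooth projective variety with trivial canonical bundle, finite fundamental group and $h^{j,0}=0$ for $0<j<\dim X$. We leave out the two fields with extra units, for which see \cite{CH}.

\begin{Proposition}\label{Prop:CY}
Let $D>4$. Assume that $2h\mid n$, and that $6h\mid n$ if $2$ is inert in $K$. For every newform $f$ of weight $n+1$ with rational coefficients and CM by $K$, there is a Calabi--Yau manifold $X$ of dimension $n$ over $\Q$ such that $V_\ell(f)$ is a direct summand of $H^n(X,\Q_\ell)$.
\end{Proposition}

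\begin{proof}
Let $E$ have CM by $\OO$ and be defined over $\Q(j(E))$, a field of degree $h$. If $2$ ramifies or splits in $K$, then $E[2]$ has one or two $\OO$-submodules of order two, and the sum of their generators is a rational point of order two. If $2$ is inert, there is such a point over a cubic \'etale algebra. In all cases we obtain an \'etale $\Q$-algebra $L$ of degree $n/2$ over which $E$ and a point $a$ of order two are defined.

The map $(x,y)\mapsto(-x+a,y+a)$ induces Lieberman's involution on the Kummer surface $S$ of $E\times E$. It has no fixed points and changes the sign of the $2$-form. So $G^+=\Res_{L/\Q}\Z/2\Z$ acts freely on $Y=\Res_{L/\Q}S$, which is geometrically a product of $n/2$ singular K3 surfaces. Let $G\subset G^+$ be the kernel of the sum.

Up to scalars, the only $G$-invariant holomorphic form of positive degree is the product $\omega$ of all the $2$-forms. Hence $X=Y/G$ is a Calabi--Yau manifold. The maps $(E\setminus E[2])^2\to S$ and their conjugates show that $\omega$ is a $K$-form. As $G^+/G$ acts on it by $-1$, Lem.~\ref{Lem:recog} gives $V_\ell(f)$ as a quotient of $H^n$ for a quadratic twist of $X$. The quotient splits off by means of a polarisation.
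\end{proof}

\subsection{Example: $D=4027$}

The class group of $\Q(\sqrt{-4027})$ is $(\Z/3\Z)^2$, so this field carries newforms of weight 4 with rational coefficients. They are the forms excluded in \cite{CS}. Here $Y_N$ has dimension $9$ and its boundary has codimension $5$. Thm.~\ref{Thm:main} yields a smooth projective fourfold $X$ over $\Q$ with
\[
h^{3,0}(X)=1,\qquad h^{2,1}(X)=0,\qquad L(H^3(X),s)=L(f,s).
\]
Thus $H^3(X)$ looks like the middle cohomology of a rigid Calabi--Yau threefold. The same holds for the fields of class number three, where the threefolds of \cite{CS} have $b_3=8$.

The Griffiths intermediate Jacobian of $H^3(X)$ is an elliptic curve with CM by an order of $K$. For $D=4027$, its $j$-invariant therefore has degree at least $9$. In general, Cor.~\ref{Cor:main} gives:

\begin{Corollary}
Let $n\geq3$ be odd and let the class group of $K$ be killed by $n$. There is a smooth projective variety over $\Q$ whose intermediate Jacobian in degree $n$ is a CM elliptic curve that cannot be defined over any number field of degree less than $h$.
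\end{Corollary}

For a rigid Calabi--Yau threefold over $\Q$ with CM, this curve has been expected to descend to $\Q$ (see the remark at the end of \cite[Sect.~5]{CS}). The corollary shows that such a descent cannot be deduced from the Hodge structure and the Galois action on $H^3$ alone.

\subsection{Concluding remarks}

The rationality of $f$ enters the construction through the condition $\det g=\eta(a)\psi(\ib)$. It allows every value of $\psi$ to occur as the determinant of a matrix over $K$, and so turns every ideal class into a symmetry of $\omega$. These matrices may have infinite order in $PGL_n(K)$; they only generate a finite group modulo $\Gamma(N)$. This is why the size of the class group plays no role.

The argument depends on Fourier expansions supported in rank one, and it says nothing about newforms without CM. Nor does it reach dimension $k-1$, since a further linear section of $X$ acquires new holomorphic forms. Thus the first test case for the Calabi--Yau problem is still the following.

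\begin{Question}
Is there a smooth projective threefold over $\Q$ with $p_g=1$ which realises a newform of weight 4 with CM by $\Q(\sqrt{-4027})$?
\end{Question}

\end{document}
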